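# Noninteracting fermions in a disordered trap: the threshold for edge universality and a new family of edge laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the edge of a trapped Fermi gas at $T=0$ in a quenched Gaussian random potential, in dimension $d\le3$. The disorder acts through one dimensionless coupling $g$. We prove that the edge correlations are given by the $d$-dimensional Airy kernel if and only if $g\to0$. For disorder of amplitude $\sigma$ correlated over a Fermi wavelength, this means $\sigma\ll\hbar^{(4-d)/6}$. In $d=1$ we also obtain the limit at fixed $g$. The rightmost fermion then follows a new one-parameter law, which equals the Tracy–Widom GUE law at $g=0$. For large $g$ it approaches the Tracy–Widom law of index $\beta=4/g^2$, and hence the Gumbel law. We compute its right tail to leading exponential order and find a transition at $g^2=2$.

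## 1. Introduction

Quantum gas microscopes resolve the individual atoms of a trapped Fermi gas [1], and optical speckle allows one to add a random potential of adjustable strength to the trap [2]. Without interactions, the positions of the atoms in the ground state form a determinantal point process, whose kernel is the projector on the occupied levels. The density vanishes at an edge. The local energy scale is small there, so this is where weak disorder should be felt first.

For a clean trap the edge is well understood through its connection with random matrix theory (RMT). In $d=1$ the kernel converges to the Airy kernel [3, 4], and the rightmost fermion has the Tracy–Widom (TW) law of the GUE [5]. Dean, Le Doussal, Majumdar and Schehr found the corresponding kernel in any dimension [4]. Deleporte and Lambert proved convergence to it for smooth potentials that do not depend on $\hbar$ [6]. The review [7] describes these universality classes and leaves the effect of quenched disorder as an open problem. The closest later works treat isolated impurities [8], and the ground-state energy of fermions on a half-line in a linear plus random potential [9].

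Here we find exactly how much disorder the Airy class tolerates in $d\le3$, and we determine what replaces it in $d=1$. The admissible random potentials can be much larger than the edge energy scale, so they are not small perturbations of the setting of [6].

Several of the operators that we meet have been studied for other reasons. These include the stochastic Airy operator [10], the white-noise Stark operator [11], and the Anderson Hamiltonian in $d\le3$ [12, 13] and $d=4$ [14]. That weak, rapidly varying potentials average out up to an energy shift is known from homogenisation [15]. These works concern spectra, resolvents or semigroups. For fermions we need pointwise control of a sharp spectral projector, at an energy inside the spectrum of the limiting operator.

The paper is organised as follows. Section 2 gives the model and the results. Section 3 contains two deterministic tools. Section 4 treats $d=1$, and Section 5 establishes the threshold in $d\le3$. Section 6 discusses the bulk and finite temperature, and Section 7 concludes.

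## 2. Trapped fermions in a random potential

### 2.1 The model and its edge scaling

Let $d\in\{1,2,3\}$. In units where $2m=1$, the single-particle Hamiltonian is
$$\hat h=-\hbar^2\Delta+V(x)+\sigma W(x/\ell).\tag{1}$$
The trap $V$ is continuous, with $V(x)\ge c|x|^p-C$ for some $c,p>0$. It is differentiable at a point $x_0$, where $V(x_0)=0$ and $\nabla V(x_0)=\kappa e_1$ with $\kappa>0$.

The disorder is $W=k*\xi$, where $\xi$ is Gaussian white noise. The function $k\ge0$ is smooth and supported in the unit ball, with $\int k=1$. Since $W$ grows at most logarithmically, $\hat h$ almost surely has discrete spectrum.

We fill all levels up to a Fermi energy $\mu$ and call $K_\mu$ the resulting kernel. The limit of many fermions is $\hbar\to0$, and $\sigma,\ell,\mu$ may depend on $\hbar$. Disorder averages are written $\mathbb E,\mathbb P$. Quantum averages in a given sample are written $\langle\cdot\rangle,\Pr$.

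Without disorder, $x_0$ lies on the edge when $\mu=0$. The edge has width $w=(\hbar^2/\kappa)^{1/3}$ and energy scale $\kappa w$. We assume $\varepsilon=\ell/w\to0$. The scaled kernel $\mathcal K_\hbar(y,y')=w^dK_\mu(x_0+wy,x_0+wy')$ is the kernel of $\mathbf 1(H_\hbar\le0)$, where
$$H_\hbar=-\Delta+V_\hbar(y)+g_\hbar\,\xi_\varepsilon(y)-\frac{\mu}{\kappa w},\qquad V_\hbar(y)=\frac{V(x_0+wy)}{\kappa w}.\tag{2}$$
Here $\xi_\varepsilon=k_\varepsilon*\xi$ for a rescaled white noise, again called $\xi$, and $k_\varepsilon=\varepsilon^{-d}k(\cdot/\varepsilon)$. We have $V_\hbar\to y_1$ locally uniformly. The coupling is
$$g_\hbar=\frac{\sigma}{\kappa w}\Big(\frac{\ell}{w}\Big)^{d/2}.\tag{3}$$
It compares the disorder averaged over a cell of size $w$ with the edge energy, as in the Harris criterion [16].

The clean edge kernel of [4, 7] is the kernel of $\mathbf 1(-\Delta+y_1\le0)$:
$$\mathcal K^{\rm edge}_d(y,y')=\int\frac{d^{d-1}l}{(2\pi)^{d-1}}\,e^{il\cdot(y_\perp-y'_\perp)}\int_{l^2}^\infty dz\,{\rm Ai}(y_1+z)\,{\rm Ai}(y_1'+z).\tag{4}$$

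### 2.2 Main results

**Theorem 1 (threshold).** *There is a deterministic choice of $\mu=\mu_\hbar$ for which $\mathcal K_\hbar\to\mathcal K_d^{\rm edge}$, locally uniformly and in probability, if and only if $g_\hbar\to0$.*

For $\ell=\hbar$ the threshold amplitude is $\hbar^{1/2}$, $\hbar^{1/3}$ and $\hbar^{1/6}$ in $d=1,2,3$. Each is much larger than the edge energy $\hbar^{2/3}$.

In $d=1$ the threshold regime is described by the following operator on the whole line, where $B$ is a two-sided Brownian motion:
$$H_g=-\partial_y^2+y+gB'(y).\tag{5}$$

**Theorem 2 (critical disorder).** *Let $d=1$, $\mu=0$ and $g_\hbar\to g\in[0,\infty)$. The projector $\mathbf 1(H_g\le0)$ almost surely has a continuous kernel $\mathcal K_g$, and $\mathcal K_\hbar\to\mathcal K_g$ in law, for the topology of locally uniform convergence. If moreover $V>0$ on $(x_0,\infty)$, then $\Pr(x_{\max}\le x_0+ws)$ converges in law to*
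$$D_g(s)={\rm Det}(I-P_s\mathcal K_gP_s),\tag{6}$$
*where $P_s$ projects on $[s,\infty)$.*

The disorder-averaged law of the rightmost fermion therefore converges to $Q_g(s)=\mathbb E\,D_g(s)$. Write $\mathcal F_\beta$ for the TW distribution function of index $\beta$, normalised as in [10]. Then $Q_0=\mathcal F_2$.

**Theorem 3 (the law $Q_g$).** *Let $g>0$, $\beta=4/g^2$ and $\gamma=\max(1,g^2/2)$.*

*(i) The right tail is given by*
$$\lim_{s\to\infty}\frac{\ln(1-Q_g(s))}{s^{3/2}}=\begin{cases}-4/3,&g^2\le2,\\-8/(3g^2),&g^2\ge2.\end{cases}\tag{7}$$

*(ii) For all $s\ge r>0$,*
$$\mathcal F_\beta(s-2r)-\frac{6\gamma^{1/3}}{r^2}\le Q_g(s)\le\mathcal F_\beta(s+2r)+\frac{6\gamma^{1/3}}{r^2}.\tag{8}$$

*(iii) Let $a_\beta=\big(\frac3{2\beta}\ln\frac1{\pi\beta}\big)^{2/3}$. For every real $z$,*
$$\lim_{g\to\infty}Q_g\Big(a_\beta+\frac{z}{\beta\sqrt{a_\beta}}\Big)=e^{-e^{-z}}.\tag{9}$$

The two branches of (7) have a simple interpretation. The exponent $4/3$ is the cost of tunnelling out of the gas, while $8/(3g^2)$ is the cost of a rare well deep enough to bind a fermion outside it. The value $g^2=2$ is also where the spectral type of $H_g$ changes [11], although we do not use this fact.

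## 3. Stability of the determinantal structure

### 3.1 A convergence criterion for the kernel

The potential in (2) need not converge as a function. We therefore describe it through a positive solution of the Schrödinger equation, which does converge. Exponential changes of variables of this kind are used in [12].

Let $u>0$ and $U$ be continuous on $\mathbb R^d$, with $U\ge-C(1+|y|^2)$. Define an operator $H=H[u,U]$ as follows. For $v,f\in L^2$, we say that $Hv=f$ if $\vartheta=v/u$ belongs to $H^1_{\rm loc}$ and
$$-\nabla\cdot(u^2\nabla\vartheta)+u^2U\vartheta=uf\tag{10}$$
holds weakly. If $u$ is $C^2$ and $(-\Delta+q)u=Uu$, then (10) is the equation $(-\Delta+q)v=f$.

**Proposition 4.** *Let $H_n=-\Delta+q_n$, with $q_n$ continuous and tending to $+\infty$ at infinity. Suppose that on each ball, for large $n$, there are $C^2$ functions $u_n>0$ with $(-\Delta+q_n)u_n=U_nu_n$, and that $u_n\to u$ and $U_n\to U$ uniformly. Then $H[u,U]$ is self-adjoint. If $0$ is not one of its eigenvalues, the kernel of $\mathbf 1(H_n\le0)$ converges locally uniformly to a continuous kernel of $\mathbf 1(H\le0)$.*

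*Proof.* We first show that $H$ is symmetric, by the classical cutoff argument of Sears. Take $\chi$ equal to $1$ for $|y|\le R$ and to $0$ for $|y|\ge2R$, with $|\nabla\chi|\le2/R$. Testing (10) with $\chi^2\bar\vartheta$ gives
$$\|\chi u\nabla\vartheta\|_2^2+2\int\chi u\,\bar v\,\nabla\chi\cdot\nabla\vartheta+\int U\chi^2|v|^2=\int\chi^2\bar vf.\tag{11}$$
The real part yields $\|\chi u\nabla\vartheta\|_2=O(R)$. The imaginary part then yields $|{\rm Im}\int\chi^2\bar vf|\le C\|v\mathbf 1_{|y|>R}\|_2\to0$. So $(v,Hv)$ is real, and $H$ is symmetric.

Next fix a nonreal $z$ and $f\in L^2$. The functions $v_n=(H_n-z)^{-1}f$ are bounded in $L^2$. On each ball, $v_n/u_n$ solves (10) with $u_n$ and $U_n-z$ in place of $u$ and $U$. The analogue of (11) bounds $v_n/u_n$ in $H^1_{\rm loc}$. Hence every weak limit $v$ of $v_n$ satisfies $(H-z)v=f$.

Thus $H-z$ is onto for every nonreal $z$, so $H$ is self-adjoint and the resolvents converge weakly. They then converge strongly, because $\|v_n\|_2^2={\rm Im}(f,v_n)/{\rm Im}\,z$. Bounded continuous functions of $H_n$ therefore converge strongly [17, Thm VIII.20]. So does $\Pi_n=\mathbf 1(H_n\le0)$, as $H$ has no spectral mass at $0$.

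To obtain pointwise convergence, we use the standard device of adding a variable. For $\|f\|_2=1$ set
$$\Theta(y,\tau)=u_n(y)^{-1}\big[\cos(\tau\sqrt{-H_n})\,\Pi_nf\big](y).$$
Then $\|u_n\Theta(\cdot,\tau)\|_2\le1$, and $\Theta$ solves the elliptic equation
$$-\nabla_{y,\tau}\cdot(u_n^2\nabla_{y,\tau}\Theta)+u_n^2U_n\Theta=0.$$
On each ball its coefficients are bounded and elliptic, uniformly in $n$.

We apply the De Giorgi–Nash estimate [18, Thm 8.24]. For such an equation in $m$ variables, it bounds an interior Hölder norm of the solution by its $L^2$ norm plus the $L^q$ norm of the source, for any $q>m/2$. At $\tau=0$ it shows that $y\mapsto\Pi_n(y,\cdot)/u_n(y)\in L^2$ is locally bounded and Hölder continuous, uniformly in $n$.

The kernel $\Pi_n(y,y')/(u_n(y)u_n(y'))$ is the scalar product of two such vectors, so these kernels are locally bounded and equicontinuous. The Arzelà–Ascoli theorem and the strong convergence of $\Pi_n$ complete the proof. ∎

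### 3.2 Trial states

Let $H=-\Delta+q$, with $q$ continuous and tending to $+\infty$. Let $\Psi$ be the Slater determinant of the levels $\le0$, and $\mathcal H$ the many-body Hamiltonian. The energy $\mathcal E$ of $\Psi$ is the minimum over antisymmetric states with *any* number of particles.

For a real, bounded, Lipschitz and symmetric function $J(y_1,\dots,y_N)$, integration by parts gives
$$\big(J\Psi,(\mathcal H-\mathcal E)J\Psi\big)=\Big\langle\sum_i|\nabla_iJ|^2\Big\rangle.\tag{12}$$
This is the identity behind Feynman's trial states [19]. Its one-particle version, for $H\psi=E\psi$, is $(\chi\psi,(H-E)\chi\psi)=\int|\nabla\chi|^2\psi^2$.

## 4. Disordered trapped fermions in $d=1$ and random matrix laws

### 4.1 The edge kernel at critical disorder

Realise all the $H_\hbar$ with the same noise $\xi=B'$. Then $B_\varepsilon(y)=\int_0^y\xi_\varepsilon$ converges to $B$ locally uniformly, almost surely. The function $u_\hbar(y)=\exp(g_\hbar\int_0^yB_\varepsilon)$ satisfies
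$$H_\hbar u_\hbar=(V_\hbar-g_\hbar^2B_\varepsilon^2)\,u_\hbar.\tag{13}$$
Proposition 4 applies with $u=\exp(g\int_0^yB)$ and $U=y-g^2B^2$, since $B(y)=o(|y|)$.

On compactly supported functions, the quadratic form of $H[u,U]$ is $\int(f'^2+yf^2-gB\,(f^2)')$. This operator is therefore the realisation of (5), and we take it as the definition of $H_g$.

A translation by $E$ turns $H_g-E$ into an operator with the law of $H_g$. So the probability that $E$ is an eigenvalue does not depend on $E$. Each sample has countably many eigenvalues, so this probability is zero by Fubini's theorem. Hence $\mathcal K_\hbar\to\mathcal K_g$ almost surely in this coupling, which proves the first part of Theorem 2.

### 4.2 A Brownian functional

To control the region outside the gas we need an estimate for the standard Brownian bridge $b$ on $[0,1]$. Let $L$ be its occupation density, and set
$$A=-\int_0^1b,\qquad S=\tfrac12\int_{\mathbb R}L^2.$$

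**Lemma 5.** *For $\nu,c\ge0$ and $\gamma=\max(1,c)$,*
$$e^{\gamma^2\nu^2/24}\le\mathbb E\,e^{\nu(A+cS)}\le e^{\gamma^2\nu^2/24+2\gamma\nu}.\tag{14}$$

*Proof.* By Vervaat's theorem [20], the path $\max b-b$, shifted cyclically to start at its zero, is a standard Brownian excursion $\mathfrak e$. Hence $A\le\int\mathfrak e$ and $S=\frac12\int L_{\mathfrak e}^2$.

Put $\Lambda(x)=\int_0^xL_{\mathfrak e}$. Jeulin's theorem [21] states that $\eta_v=\frac12L_{\mathfrak e}(\Lambda^{-1}(v))$, $0\le v\le1$, is again a standard excursion. The change of variable $v=\Lambda(x)$ gives
$$S=\int_0^1\eta_v\,dv,\qquad\int_0^1\mathfrak e=\int_0^1\frac{1-v}{2\eta_v}\,dv.\tag{15}$$
Hariya [22] used this representation to explain why $\int\mathfrak e-S$ is Gaussian, a fact found by Gorin and Shkolnikov [23]. Here we need the sum $\Phi=\int\mathfrak e+S$ instead.

The excursion solves $d\eta=d\omega+(1/\eta-\eta/(1-v))\,dv$, with $\omega$ a Brownian motion. For smooth $h$ with $h(0)=0$, Itô's formula for $(1-v)h(\eta_v)$ gives
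$$0=\int_0^1(1-v)h'\,d\omega+\int_0^1\Big[(1-v)\Big(\frac{h'}{\eta}+\frac{h''}2\Big)-\eta h'-h\Big]dv.\tag{16}$$
Choose $h(\eta)=\eta-2+2e^{-\eta}$, so that $|h'|\le1$. Adding one half of (16) to $\Phi$, we find
$$\Phi=\frac12\int_0^1(1-v)h'\,d\omega+\int_0^1\Big[(1-v)\Big(\frac{1-e^{-\eta}}{\eta}+\frac{e^{-\eta}}2\Big)+1+(\eta-1)e^{-\eta}\Big]dv.$$
The second integral is at most $\frac34+1+e^{-2}<2$. The first term is a martingale with quadratic variation at most $1/12$. Thus $\mathbb Ee^{\nu\Phi}\le e^{\nu^2/24+2\nu}$. Since $A+cS\le\gamma\Phi$, the upper bound follows.

For the lower bound, $A$ is Gaussian with variance $1/12$ and $S\ge0$. So the expectation is at least $e^{\nu^2/24}$.

The symmetry $b\to-b$ shows that it also equals $\mathbb E[\cosh(\nu A)e^{\nu cS}]\ge\mathbb Ee^{\nu cS}$. Equation (16) with $h(\eta)=\eta$ gives $S\ge\frac12\int(1-v)\,d\omega$, which is Gaussian with variance $1/12$. Hence the expectation is at least $e^{c^2\nu^2/24}$ as well. ∎

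### 4.3 The density and the rightmost fermion

Assume $V>0$ on $(x_0,\infty)$, and take $p\le1$ without loss of generality. For $w\le1$ we have $V_\hbar(y)\ge c\min(y,y^p)$ when $y\ge0$, and $V_\hbar(y)\ge-C|y|$ when $y\le0$. Consequently
$$V_\hbar(y+z)\ge cy^p-C(1+|z|)\qquad(y\ge0,\ z\in\mathbb R).$$

Let $X_\tau=\sqrt{2t}\,b(\tau/t)$. Its occupation density $\mathcal L$ on $[0,t]$ satisfies $\|\mathcal L\|_2^2=\nu S$, where $\nu=\sqrt2\,t^{3/2}$. Also $-\int_0^tX=\nu A$. The Feynman–Kac formula and a Gaussian average give
$$\mathbb E\,e^{-tH_\hbar}(y,y)=\frac1{\sqrt{4\pi t}}\,\mathbb E_b\exp\Big(-\int_0^tV_\hbar(y+X_\tau)\,d\tau+\frac{g_\hbar^2}2\|k_\varepsilon(-\cdot)*\mathcal L\|_2^2\Big).\tag{17}$$

The last norm is at most $\|\mathcal L\|_2$. Both $S$ and $\max|b|$ have all exponential moments. The $j$-th moment of $e^{-tH_\hbar}(y,y)$ is bounded in the same way, after applying Jensen's inequality to the bridge average. Since $\rho_\hbar(y)=\mathcal K_\hbar(y,y)\le e^{-H_\hbar}(y,y)$, we obtain
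$$\mathbb E\,\rho_\hbar(y)^j\le C_j\,e^{-jcy^p}\qquad(y\ge0),\tag{18}$$
uniformly in $\hbar$. By Fatou's lemma the same bound holds for $\rho_g(y)=\mathcal K_g(y,y)$.

The probability of no fermion in $[s,M]$ is a Fredholm determinant, and it converges by Section 4.1. Replacing $[s,M]$ by $[s,\infty)$ changes it by at most $\int_M^\infty\rho_\hbar$. By (18) this error is small in mean for large $M$, uniformly in $\hbar$. This completes the proof of Theorem 2.

We now compute the averaged density $n(y)=\mathbb E\rho_g(y)$. Let $\rho_\hbar(0;E)$ be the kernel of $\mathbf 1(H_\hbar\le E)$ at $(0,0)$. Then
$$e^{-tH_\hbar}(0,0)=t\int e^{-tE}\rho_\hbar(0;E)\,dE,\qquad\rho_\hbar(0;E)\le e^{t'E}e^{-t'H_\hbar}(0,0)\quad(t'>0).$$
For fixed $E$, the quantity $\rho_\hbar(0;E)$ converges almost surely and has bounded second moment. By translation, its mean tends to $n(-E)$. In particular $n$ is nonincreasing.

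The choices $t'=t/2$ and $t'=2t$ justify dominated convergence in $E$. Passing to the limit in (17), we get
$$t\int_{\mathbb R}e^{ty}n(y)\,dy=Z(t):=\frac1{\sqrt{4\pi t}}\,\mathbb E\,e^{\nu(A+g^2S/2)}.\tag{19}$$
Monotonicity of $n$ and Lemma 5 then give, for all $y$ and all $t>0$,
$$n(y)\le e^{-ty}Z(t),\qquad\frac{\gamma^2t^3}{12}\le\ln\big(\sqrt{4\pi t}\,Z(t)\big)\le\frac{\gamma^2t^3}{12}+2\sqrt2\,\gamma t^{3/2}.\tag{20}$$

Formula (19) shows that the class is new even after averaging over samples. For $g>0$, the small-$t$ expansion of $\sqrt{4\pi t}\,Z(t)$ contains the term $2^{-1/2}g^2\,\mathbb E[S]\,t^{3/2}$. A shifted and dilated Airy process would instead give $\alpha^{-3/2}e^{at+\alpha^3t^3/12}$, which has no such term.

### 4.4 The right tail: tunnelling versus trapping

Put $I(y)=\frac4{3\gamma}y^{3/2}$ and $t=2\sqrt y/\gamma$. Then (20) gives $\ln n(y)\le-I(y)+O(y^{3/4})$.

For the reverse bound we use the usual exponential tilting. Fix $\delta\in(0,1)$ and consider the probability density $te^{tz}n(z)/Z(t)$. Its moment generating function at $\theta t$ is $Z((1+\theta)t)/((1+\theta)Z(t))$. By (20) and $y=\gamma^2t^2/4$, the exponential Chebyshev inequality bounds the mass of each region $\pm(z-y)>\delta y$ by
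$$\exp\Big[\frac{\gamma^2t^3}{12}\big(-3\delta|\theta|+3\theta^2+|\theta|^3+o(1)\big)\Big].$$
This tends to zero for small $\theta$ of the appropriate sign.

Hence, for large $y$, we have $\frac12Z(t)\le e^{t(1+\delta)y}\,n((1-\delta)y)$. Letting $y\to\infty$ and then $\delta\to0$ gives $\ln n(y)\sim-I(y)$.

Let $\mathcal N=\int_s^\infty\rho_g$. Then $\ln\mathbb E\mathcal N\sim-I(s)$. The eigenvalues of $P_s\mathcal K_gP_s$ lie in $[0,1]$ and sum to $\mathcal N$, so
$$\tfrac12\min(1,\mathcal N)\le1-e^{-\mathcal N}\le1-D_g(s)\le\mathcal N.$$
By (18), every moment of $\mathcal N$ is bounded uniformly in $s\ge0$. Hölder's inequality then gives $\mathbb E\mathcal N\le C_j(\mathbb E\min(1,\mathcal N))^{1-1/j}$ for every $j\ge2$. Therefore $\ln(1-Q_g(s))\sim-I(s)$, which is (7).

### 4.5 Strong disorder: from Tracy–Widom $\beta$ to Gumbel

For an interval $\mathcal I$, let $\lambda(\mathcal I)$ be the infimum of the quadratic form of $H_g$ over normalised functions with compact support in $\mathcal I$. Define $\lambda_\hbar(\mathcal I)$ likewise for $H_\hbar$. For bounded $\mathcal I$ the two forms differ by $o(1)(\|f'\|_2^2+\|f\|_2^2)$, so $\lambda_\hbar(\mathcal I)\to\lambda(\mathcal I)$.

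Write $\lambda_s=\lambda([s,\infty))$. The restriction of $H_g$ to $[0,\infty)$ is the stochastic Airy operator with $2/\sqrt\beta=g$. By [10], $-\lambda_0$ has distribution function $\mathcal F_\beta$. Translation then gives $\mathbb P(\lambda_s\ge E)=\mathcal F_\beta(s-E)$.

We now compare $\lambda_s$ with the position of the rightmost fermion.

*Suppose $\lambda_s\ge r$.* Let $\chi$ be piecewise linear, equal to $1$ on $[s+r,M]$ and to $0$ outside $[s,M+1]$. Summing the one-particle version of (12) over the occupied levels gives
$$\lambda_\hbar([s,M+1])\int\chi^2\rho_\hbar\le\int\chi'^2\rho_\hbar.$$
Let $\hbar\to0$ and then $M\to\infty$. We obtain
$$1-D_g(s+r)\le\int_{s+r}^\infty\rho_g\le\frac1{r^3}\int_s^{s+r}\rho_g.\tag{21}$$

*Suppose $\lambda_s<-r$.* For some $M$ and all small $\hbar$, there is a normalised $f$ supported in $[s,M]$ with energy below $-r$. Let $\chi$ equal $1$ on $(-\infty,s-r]$, vanish on $[s,\infty)$, and be linear in between. Put $J=\prod_i\chi(y_i)$.

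Add one fermion in the orbital $f$ to the state $J\Psi$. The supports are disjoint, so the energies add. The resulting energy per unit norm cannot be below $\mathcal E$, so (12) gives
$$r\langle J^2\rangle\le\Big\langle\sum_i|\partial_iJ|^2\Big\rangle\le\frac1{r^2}\int_{s-r}^s\rho_\hbar.$$
Since $J=1$ when all fermions lie to the left of $s-r$, the limit $\hbar\to0$ yields
$$D_g(s-r)\le\frac1{r^3}\int_{s-r}^s\rho_g.\tag{22}$$

Averaging (21) and (22), and shifting $s$, we find for all real $s$
$$\mathcal F_\beta(s-2r)-\frac{n(s-r)}{r^2}\le Q_g(s)\le\mathcal F_\beta(s+2r)+\frac{n(s)}{r^2}.\tag{23}$$
The choice $t=\gamma^{-2/3}$ in (20) gives $n(y)\le6\gamma^{1/3}$ for $y\ge0$. This proves (8).

The choice $t=1/|s|$ gives $n(s)=O(|s|^{1/2})$ as $s\to-\infty$. Taking $r=|s|/4$ in (23) shows that $Q_g(-\infty)=0$, so $Q_g$ is a proper distribution function.

Finally, Allez and Dumaz [24] proved that $\mathcal F_\beta(a_\beta+z/(\beta\sqrt{a_\beta}))\to e^{-e^{-z}}$ as $\beta\to0$. The width $1/(\beta\sqrt{a_\beta})$ is of order $g^{4/3}(\ln g)^{-1/3}$. Take $r=g$ in (8). The shift $2r$ is negligible on this scale and the error is $O(g^{-4/3})$. This proves (9) and completes Theorem 3.

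## 5. Disordered trapped fermions in $d$ dimensions

### 5.1 Weak disorder: persistence of the Airy kernel

In $d=2,3$ there is no explicit solution like (13), and the disorder shifts the energy. We obtain both the solution and the shift from the ground state on a torus $\mathbb T$ of side $R\ge4$.

Periodise $\xi$ from the cube of side $R$ centred at the origin, and convolve it with $k_\varepsilon$, where $\varepsilon\le1$. The resulting field $\zeta$ is stationary on $\mathbb T$. It equals $\xi_\varepsilon$ in the cube of side $R-2$.

For $q\in C(\mathbb T)$, let $e(q)$ be the lowest eigenvalue of $-\Delta+q$. Write its eigenfunction as $u=e^\phi$ with $\int\phi=0$, and set $Y(q)=\|\phi\|_\infty$.

**Lemma 6.** *Let $d\le3$, and let $\bar e$ be a median of $e(g\zeta)$. There is a constant $C(R)$, independent of $\varepsilon$ and $g$, such that for $0<\delta\le\frac12$,*
$$\mathbb P\big(Y(g\zeta)>\delta\big)+\mathbb P\big(|e(g\zeta)-\bar e|>\delta\big)\le C(R)\,g/\delta.$$

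*Proof.* The eigenvalue is simple, so $e$ and $\phi$ depend smoothly on $q$. They satisfy $-\Delta\phi-|\nabla\phi|^2+q=e$. Their derivatives in a direction $f$ therefore obey
$$-\nabla\cdot(u^2\nabla\dot\phi)=u^2(\dot e-f),\qquad\dot e=\frac{\int u^2f}{\int u^2},\qquad\int\dot\phi=0.\tag{24}$$
When $Y\le1$, the coefficient $u^2$ lies in $[e^{-2},e^2]$. Since $2>d/2$, the energy estimate and the De Giorgi–Nash estimate give
$$|\dot e|+\|\dot\phi\|_{C^\alpha}\le C\|f\|_2$$
for some $\alpha>0$ independent of $q$. This is where $d\le3$ is used.

Take $f=\zeta'$, an independent copy of $\zeta$. Its covariance operator is at most the identity. So for fixed $q$ with $Y\le1$, both $\dot e$ and $\dot\phi$ are centred Gaussian with bounded variance, and $\mathbb E(\dot\phi(y)-\dot\phi(y'))^2\le C|y-y'|^{2\alpha}$. Kolmogorov's continuity criterion gives
$$\mathbb E_{\zeta'}\big(|\dot e|+\|\dot\phi\|_\infty\big)\le C.\tag{25}$$

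We integrate this bound using the rotation argument of Maurey and Pisier [25]. Let $\theta$ equal $1$ on $[0,\frac12]$, vanish on $[1,\infty)$, and be linear in between. Let $[\cdot]_1$ denote truncation to $[-1,1]$. Define
$$G(q)=\big(\min(Y,1),\ \theta(Y)\phi,\ \theta(Y)[e-\bar e]_1\big)\in\mathbb R\times C(\mathbb T)\times\mathbb R.$$
This map is constant where $Y\ge1$. Elsewhere its rate of change along a path is at most $C(|\dot e|+\|\dot\phi\|_\infty)$.

Along $\zeta_\tau=\zeta\cos\tau+\zeta'\sin\tau$, the pair $(\zeta_\tau,\partial_\tau\zeta_\tau)$ has the law of $(\zeta,\zeta')$. Integrating (25) over $\tau\in[0,\pi/2]$ gives
$$\mathbb E\,\|G(g\zeta)-G(g\zeta')\|\le C_1g.\tag{26}$$

By stationarity, $\mathbb E[\theta(Y)\phi]$ is a constant function. Its integral is zero, so it vanishes. With $m(g)=\mathbb E\min(Y(g\zeta),1)$, Jensen's inequality and (26) therefore give
$$\mathbb E[\theta(Y)Y]\le C_1g,\qquad\mathbb E|\min(Y,1)-m(g)|\le C_1g.$$

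The function $m$ is continuous and $m(0)=0$. If $m(g)=\frac14$, the second bound shows that $Y\in[\frac18,\frac38]$ with probability at least $1-8C_1g$. The first bound then forces $g\ge1/(16C_1)$. Hence $m(g)<\frac14$ for all smaller $g$.

For such $g$ we get $\mathbb P(Y>\frac12)\le4C_1g$, and then $\mathbb P(Y>\delta)\le4C_1g+C_1g/\delta$. For larger $g$ the lemma is trivial.

It remains to treat the energy. Suppose that both copies have $Y\le\frac12$, that $e(g\zeta)>\bar e+\delta$, and that $e(g\zeta')\le\bar e$. Then the third components of $G$ differ by at least $\delta$. By independence and (26),
$$\tfrac12\,\mathbb P(e>\bar e+\delta)\le2\,\mathbb P(Y>\tfrac12)+C_1g/\delta.$$
The lower deviation is bounded in the same way. ∎

Now let $g_\hbar\to0$. Choose $R_\hbar\to\infty$ so slowly that $C(R_\hbar)g_\hbar\to0$, and set $\mu_\hbar=\kappa w\,\bar e$. In the cube of side $R_\hbar-2$, the torus ground state satisfies
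$$H_\hbar u=(V_\hbar+e-\bar e)\,u.$$
By Lemma 6, $\|\ln u\|_\infty\to0$ and $e-\bar e\to0$ in probability.

Every subsequence thus has a further subsequence along which Proposition 4 applies almost surely, with limit $H[1,y_1]=-\Delta+y_1$. This operator has no eigenvalues, and its projector is (4). This proves the "if" part of Theorem 1.

### 5.2 Breakdown of universality at the threshold

The converse follows the strategy of Aizenman and Wehr [26]. A smooth change of the potential can be hidden in the disorder at bounded cost, yet the gas must respond to it.

Suppose that $g_\hbar\ge g_0>0$ along a sequence, and that $\mathcal K_\hbar\to\mathcal K^{\rm edge}_d$ in probability for some deterministic $\mu_\hbar$. Fix a nonzero $\chi\in C_c^\infty$ with $\chi\ge0$, and put $\chi_\varepsilon=k_\varepsilon*\chi$.

The operator $H'_\hbar=H_\hbar+\chi_\varepsilon$ is obtained from $H_\hbar$ by the shift $\xi\to\xi+\chi/g_\hbar$. By the Cameron–Martin formula, the shifted law has a density whose second moment is $\exp(\|\chi\|_2^2/g_\hbar^2)$, which is bounded. So the kernel of $\mathbf 1(H'_\hbar\le0)$ also converges to $\mathcal K^{\rm edge}_d$ in probability. Pass to a subsequence along which both kernels converge almost surely.

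Let $\mathcal E'$ and $\rho'_\hbar$ be the ground-state energy and density for $H'_\hbar$. Minimality of $\mathcal E$ gives $\mathcal E'\ge\mathcal E+\int\chi_\varepsilon\rho'_\hbar$.

For an upper bound on $\mathcal E'$, use the trial state $e^{-tX}\Psi$, with $X=\sum_i\chi_\varepsilon(y_i)$ and $t>0$. By (12), the two bounds combine to give
$$\int\chi_\varepsilon\rho'_\hbar\le\frac{\big\langle e^{-2tX}\big(X+t^2\sum_i|\nabla\chi_\varepsilon(y_i)|^2\big)\big\rangle}{\langle e^{-2tX}\rangle}.\tag{27}$$

These averages are Fredholm determinants on a fixed compact set, or derivatives of such determinants. They converge with the kernel. So (27) holds for the limiting process, with $\chi$ in place of $\chi_\varepsilon$ and with left side $\langle X\rangle$.

Expanding at small $t$ gives $0\le-2t\,{\rm Var}X+O(t^2)$. On the other hand,
$${\rm Var}X=\frac12\iint(\chi(y)-\chi(y'))^2\,|\mathcal K^{\rm edge}_d(y,y')|^2\,dy\,dy'>0,$$
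because the kernel is continuous and positive on the diagonal. This contradiction completes the proof of Theorem 1.

## 6. The bulk and finite temperature

The bulk tolerates stronger disorder than the edge. Take $\ell=\hbar$, a fixed $\mu$, and a point $x_1$ with $V(x_1)<\mu$. On the scale $x=x_1+\hbar y$, the potential converges locally uniformly in probability to $V(x_1)$ as soon as $\sigma\to0$. Proposition 4 with $u_n=1$ then gives the usual bulk kernel, which in $d=1$ is the sine kernel. In the window $\hbar^{(4-d)/6}\lesssim\sigma\ll1$, bulk universality therefore holds while edge universality fails.

Proposition 4 also extends to the grand canonical ensemble at temperature $T=\kappa w/b$, with $b>0$ fixed. The kernel is then that of $\varphi(H_n)$, where $\varphi(E)=1/(1+e^{bE})$. In the last step of the proof, replace $\Pi_n$ by $\varphi(H_n)^{1/2}$ and take $f$ to be a finite sum of eigenfunctions. The argument is unchanged, since $\varphi(E)^{1/2}\cos(\tau\sqrt{-E})$ is bounded in $E$ for bounded $\tau$.

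Thus the finite-temperature edge kernels of [4, 7] persist when $g_\hbar\to0$. In $d=1$ they are replaced by $\varphi(H_g)$ when $g_\hbar\to g$.

## 7. Conclusion

In $d\le3$, the Airy edge of a trapped Fermi gas survives Gaussian disorder exactly when the coupling (3) tends to zero. In $d=1$, disorder at the threshold produces the laws $Q_g$, which connect the TW–GUE law to the Gumbel law. The TW laws of small index $\beta$ appear at large $g$, although the fermions do not interact.

These results have some limitations. We prescribe the Fermi energy, as in [6], rather than the particle number, and we obtain no rate of convergence. The Gumbel law (9) is an iterated limit, with $\hbar\to0$ taken first. The precise left tail of $Q_g$ remains open. So does the limit at fixed $g>0$ in $d=2,3$, which we expect to be governed by the renormalised Anderson Hamiltonian [13] in a linear potential.
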